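# AUTOMATIC CONTINUITY OF MEASURABLE FELL BUNDLES

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification:* 46L05, 46L55, 22A22, 03E15.

> Every Borel Fell bundle with separable unit fiber over a Polish group agrees, off a meager set, with a canonical continuous Fell bundle. The exceptional set is Haar null if the group is locally compact, and empty if the bundle is saturated. Every separable Borel Fell bundle over a second-countable, locally compact groupoid with a Haar system and a quasi-invariant measure is isomorphic, almost everywhere, to a continuous Fell bundle over another such groupoid.

## 1. Introduction

Let $G$ be a topological groupoid, for instance a group, with unit space $X$ and with range and domain maps $r$ and $d$. A *Fell bundle* over $G$, in the purely algebraic sense, is a disjoint union $B$ of Banach spaces $B_\gamma$, $\gamma\in G$, with an associative bilinear product $B_\alpha\times B_\beta\to B_{\alpha\beta}$ and a conjugate-linear involution $B_\gamma\to B_{\gamma^{-1}}$, such that

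i) $(ab)^*=b^*a^*$ and $\|ab\|\le\|a\|\,\|b\|$,

ii) $\|b^*b\|=\|b\|^2$,

iii) $b^*b$ is positive in the $C^*$-algebra $B_{d(\gamma)}$, for $b\in B_\gamma$.

We write $\pi\colon B\to G$ for the projection and $[S]$ for the closed linear span of $S$. The bundle is *saturated* if $[B_\alpha B_\beta]=B_{\alpha\beta}$ for all composable pairs.

We call $B$ *continuous* if it carries a topology making it a Banach bundle over $G$ in the sense of [11, II.13.4], with continuous product and involution. In particular the norm is continuous, and not merely upper semicontinuous as in [15]. We call $B$ *Borel* if it is an analytic (for example, standard) Borel space on which $\pi$, the norm and all the algebraic operations are Borel maps.

The representation theory of Fell bundles, including the Mackey normal subgroup analysis [11], is developed for continuous bundles. Cocycles and cross sections, on the other hand, are usually only measurable. Exel and Laca [10] pointed out the lack of a theory of measurable bundles. They showed that the bundle of a measurable twisted action of a second-countable, locally compact group on a separable algebra can be made continuous, using the stabilization trick of Packer and Raeburn [16]. Leinert [13] had earlier realized generalized $L^1$-algebras as cross sectional algebras by topologizing a group extension. That method goes back to Mackey [14] and was carried over to Polish groups by Brown [5]. These arguments need unitary multipliers of every degree, which a general Fell bundle does not have. More recently Buss, Holkar and Meyer [6, Theorem 12.6] proved that measurable representations of a separable bundle over a second-countable, locally compact group are continuous, the bundle itself being assumed continuous.

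Our purpose is to settle the question for general bundles with separable fibers. Over a Polish group we show that a Borel Fell bundle $B$ with separable unit fiber has a canonical sub-bundle $B^0$ which is continuous for a unique second-countable topology inducing its Borel structure (Theorems 3.4 and 3.5). The two bundles differ only over a meager set, which is also null when the group is locally compact. We determine exactly when $B^0=B$, and we prove that Borel morphisms are continuous, in analogy with Banach's theorem on group homomorphisms [2]. Neither saturation nor local compactness is assumed. One consequence is that the domains of a Borel partial action vary continuously as soon as they are not too small.

Over a groupoid the same statement is false, even almost everywhere. We prove instead that $B^0$ is continuous over the reductions to compact sets of units of nearly full measure (Theorem 4.3). Such reductions need not have Haar systems, so we go on to construct a locally compact groupoid with a Haar system, measurably isomorphic to the given one, over which the bundle is continuous (Theorem 4.5). For the base groupoid alone, locally compact models were constructed by Ramsay [17] and, with Haar systems, by Enock [8]. We do not use their results.

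Both parts rest on one lemma, proved in Section 2. It borrows from Weil's theory of group chunks [19] the device of moving a product into general position by means of a generic factor. Here that factor cannot be cancelled, and an approximate unit assembled from many fibers takes the place of its inverse.

## 2. The Basic Lemma

Throughout, $G$ is of one of the following two kinds, and $G^x=r^{-1}(x)$.

**(P)** $G$ is a Polish group. A subset of $G=G^e$ is called *large* if it is comeager.

**(H)** $G$ is a second-countable, locally compact Hausdorff groupoid with a continuous left Haar system $\{\lambda^x\}$. A subset of $G^x$ is called *large* if it is $\lambda^x$-conull.

In both cases largeness is preserved by countable intersections and by left translations.

Fix a Fell bundle $B$ over $G$ and a *fundamental family* $\{f_n\}$, that is, a countable $\mathbb Q[i]$-vector space of sections whose values are dense in every fiber. No measurability is needed in this section. Put
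$$
I_x=\bigcap_R\,[B_\alpha B_\alpha^*:\alpha\in R],\qquad B^0_\gamma=[I_{r(\gamma)}B_\gamma],
$$
where $R$ runs over the large subsets of $G^x$. Then $I_x$ is an ideal of $B_x$, and an element $b\in B_\gamma$ lies in $B^0_\gamma$ if and only if $bb^*\in I_{r(\gamma)}$. If $B$ is saturated, then $B^0=B$.

**2.1. Lemma.** *Let $\gamma\in G$ and $x=r(\gamma)$.*

i) *The set of $\alpha\in G^x$ with $B^0_\alpha=B_\alpha$ is large.*

ii) *$B^0_\gamma=\bigcap_R\,[B_\alpha B_{\alpha^{-1}\gamma}:\alpha\in R]$, where $R$ runs over the large subsets of $G^x$.*

iii) *$B^0$ is self-adjoint, and is stable under multiplication by $B$ on either side.*

*Proof.* Consider one of the countably many maps $u(\alpha)=f_l(\alpha)f_m(\alpha)^*$ from $G^x$ to the separable space $B_x$. Remove from $G^x$ all sets $u^{-1}(O)$ which have large complement, with $O$ in a countable base. A large set remains, and for $\alpha$ in it, $u(\alpha)$ lies in the closure of $u(R)$ for every large $R$. This proves (i).

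For every large $R$ we have
$$
I_xB_\gamma\subseteq[B_\alpha B_\alpha^*B_\gamma:\alpha\in R]\subseteq[B_\alpha B_{\alpha^{-1}\gamma}:\alpha\in R].
$$
If $R$ is the set in (i), the last space is contained in $[I_xB_\gamma]$. This proves (ii).

Taking adjoints in (ii) and substituting $\beta=\gamma^{-1}\alpha$ gives $(B^0_\gamma)^*=B^0_{\gamma^{-1}}$. Since $B^0$ is plainly stable under right multiplication, (iii) follows. $\square$

By a *path* we mean a convergent sequence together with its limit, written $\gamma=(\gamma_k)$ with $k\in\mathbb N\cup\{\infty\}$. A *lift* of a path $\gamma$ in $G$ is a bounded family $b=(b_k)$ with $b_k\in B_{\gamma_k}$. Finitely many finite indices may always be ignored, subsequences keep the index $\infty$, and operations are performed termwise. Lifts carry the submultiplicative seminorm
$$
|b|=\max\bigl(\|b_\infty\|,\ \limsup\nolimits_k\|b_k\|\bigr).
$$

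Let $\Phi$ be the countable set of functions on $G$ consisting of
$$
\|f_n(\gamma)\|,\qquad \|f_m(\gamma)^*-f_n(\gamma^{-1})\|,\qquad \|f_l(\gamma)f_m(\gamma)^*-f_n(r(\gamma))\|
$$
and of their compositions with $r$, $d$ and the inversion. Let $\Psi$ be the set of functions on the space $G^{(2)}$ of composable pairs consisting of
$$
\|f_l(\alpha)f_m(\beta)-f_n(\alpha\beta)\|
$$
and of $F(\alpha)$, $F(\beta)$, $F(\alpha\beta)$, for $F\in\Phi$.

A path in $G$, or in $G^{(2)}$, is *good* if every function in $\Phi$, or in $\Psi$, converges along it to its value at the limit. If $\gamma$ is good, so are $\gamma^{-1}$, $r(\gamma)$ and $d(\gamma)$. A lift $b$ of a good path $\gamma$ is *tame* if $\inf_n|b-f_n(\gamma)|=0$.

The tame lifts of $\gamma$ form a complex vector space, closed for $|\cdot|$, and they satisfy $\|b_k\|\to\|b_\infty\|$. It follows that $b$ is tame if and only if $\|b_k-f_n(\gamma_k)\|\to\|b_\infty-f_n(\gamma_\infty)\|$ for every $n$. In particular, $b$ is tame if each of its subsequences has a tame subsequence. We also have the following rules.

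* If $a$ and $b$ are tame lifts of $\gamma$, then $a^*$ and $ab^*$ are tame. Thus the tame lifts of a good path of units form a $*$-algebra.
* If $(\alpha,\beta)$ is good, the product of tame lifts of $\alpha$ and of $\beta$ is tame.

To check the second rule it is enough to consider $f_l(\alpha)f_m(\beta)$. Choose $n$ with $\|f_l(\alpha_\infty)f_m(\beta_\infty)-f_n(\alpha_\infty\beta_\infty)\|<\varepsilon$. Goodness then gives $|f_l(\alpha)f_m(\beta)-f_n(\alpha\beta)|<\varepsilon$. The first rule is checked in the same way.

**2.2. Definition.** *A class $\mathcal P$ of good paths in $G$, closed under inverses and subsequences, is* admissible *if it has the following properties.*

a) *$B^0_{\gamma_\infty}=B_{\gamma_\infty}$ for every $\gamma\in\mathcal P$.*

b) *Let $\gamma^1,\dots,\gamma^m\in\mathcal P$ be composable and put $x=r(\gamma^1)$. After passing to a subsequence, there is a large set $R\subseteq G^{x_\infty}$ each point of which is the limit of a path $\alpha$ with $r(\alpha)=x$ such that all the pairs*
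$$
(\alpha^{-1}\gamma^1\cdots\gamma^{j-1},\ \gamma^j),\qquad 1\le j\le m,
$$
*are good.*

Let $\mathcal P$ be admissible and let $\gamma$ be an arbitrary path. A *monomial* over $\gamma$ is a product $a^1\cdots a^m$, $m\ge1$, where $a^j$ is a tame lift of some $\gamma^j\in\mathcal P$ and $\gamma^1\cdots\gamma^m=\gamma$. Let $\mathcal L(\gamma)$ be the closure, for $|\cdot|$, of the linear span of these monomials in the space of lifts. Clearly
$$
\mathcal L(\alpha)\mathcal L(\beta)\subseteq\mathcal L(\alpha\beta),\qquad\mathcal L(\gamma)^*=\mathcal L(\gamma^{-1}).\tag{1}
$$

**2.3. Lemma.** *If $\gamma$ is any path and $b\in\mathcal L(\gamma)$, then $\|b_k\|\to\|b_\infty\|$.*

*Proof.* We may assume that $b$ is a sum of monomials. Then $bb^*$ is a sum of monomials over $r(\gamma)$, and $\|b_k\|^2=\|b_kb_k^*\|$. So it suffices to prove that a monomial $p=a^1\cdots a^m$ over a path of units $x$ is tame. Note that $x=r(\gamma^1)$ is good. Since tameness can be tested on subsequences, we may assume that a set $R$ as in (2.2.b) exists.

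Let $\alpha$ be one of the paths given by (2.2.b), and let $c,c'$ be tame lifts of $\alpha$. Multiplying $c'^*$ successively by $a^1,\dots,a^m$, we see that $c'^*p$ is a tame lift of $\alpha^{-1}$. Hence $cc'^*p$ is a tame lift of $x$.

Put $a=a^1$ and let $\varepsilon>0$. By (2.2.a), an approximate unit of $I_{x_\infty}$ acts approximately as the identity on $a_\infty$. Moreover $I_{x_\infty}\subseteq[B_\beta B_\beta^*:\beta\in R]$. So there are finitely many paths $\alpha^i$ as above, and indices $l_i,n_i$, such that the tame lift
$$
u=\sum_i f_{l_i}(\alpha^i)f_{n_i}(\alpha^i)^*
$$
satisfies $\|u_\infty a_\infty-a_\infty\|<\varepsilon$. By the previous paragraph, $up$ is tame.

The lift $(ua-a)(ua-a)^*$ belongs to the $*$-algebra generated by $u$ and $aa^*$, so it is tame and its norms converge. Therefore $|ua-a|<\varepsilon$, and
$$
|up-p|\le\varepsilon\,|a^2|\cdots|a^m|.
$$
As $\varepsilon$ is arbitrary, $p$ is tame. $\square$

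## 3. The Main Results for Groups

In this section $G$ is a Polish group, large means comeager, and $B$ is a Borel Fell bundle over $G$ whose unit fiber $A=B_e$ is separable. We write $I$ for $I_e$.

We use the basic properties of analytic sets [12], and the fact that a Baire measurable map from a Polish space to a second-countable space has a continuous restriction to a dense $G_\delta$ [12, 8.38]. Recall also that a countable separating family of Borel sets in an analytic Borel space generates the Borel structure [1, Theorem 3.3.5].

**3.1. Lemma.** *$B$ has a fundamental family of Baire measurable sections.*

*Proof.* The zero section is Borel, being the inverse of a Borel bijection between analytic spaces. Let $\{O_n\}$ be a countable base of open balls of $A$, and let $Z_n$ be the Borel set $\{b:bb^*\in O_n\}$. The Jankov–von Neumann theorem [12, 18.1] gives a Baire measurable section $g_n$ which takes values in $Z_n$ over $\pi(Z_n)$ and vanishes elsewhere.

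Let $b\in B_t$. Then $bb^*$ is a limit of elements $g_n(t)g_n(t)^*$, so $bb^*b$ lies in the closed right $A$-module $[g_n(t)A:n\in\mathbb N]$. Hence so does $b=\lim_{\varepsilon\to0}bb^*b\,(b^*b+\varepsilon)^{-1}$. We may therefore take the $\mathbb Q[i]$-span of the sections $t\mapsto g_n(t)a$, with $a$ in a countable dense subset of $A$. $\square$

Fix such a family. There is a dense $G_\delta$ set $C_1\subseteq G$ on which the $f_n$ are Borel, the functions in $\Phi$ are continuous, and $B_t^0=B_t$. The functions in $\Psi$ are Borel on the dense $G_\delta$ set $\{(s,t):s,t,st\in C_1\}$, so they are continuous on a smaller dense $G_\delta$ set $D$. By the Kuratowski–Ulam theorem there is a symmetric dense $G_\delta$ set $C\subseteq C_1$ such that $\{s:(s,t)\in D\}$ is comeager for every $t\in C$.

Let $\mathcal P$ be the class of paths lying, together with their limits, in $C$. It is admissible. Indeed, for a constant path $\alpha$, the requirement that all terms of all the pairs in (2.2.b) lie in $D$ is a countable conjunction of comeager conditions on $\alpha$.

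For $t\in G$ we denote by $R_t$ the comeager set $\{s\in C:s^{-1}t\in C\}$.

**3.2. Lemma.** *Let $t$ be a path, let $C'\subseteq C$ be comeager, and let $b_\infty\in B^0_{t_\infty}$ and $\varepsilon>0$. There is a finite sum $p$ of lifts $f_l(s)f_m(s^{-1}t)$, with $s$ and $s^{-1}t$ paths in $C'$, such that $\|b_\infty-p_\infty\|<\varepsilon$. If $b_\infty$ is the last term of some $b\in\mathcal L(t)$, then $|b-p|<\varepsilon$.*

*Proof.* The sets $R'_k=\{s\in C':s^{-1}t_k\in C'\}$ are comeager. By (2.1.ii), $b_\infty$ is approximated by sums of elements $f_l(s_\infty)f_m(s_\infty^{-1}t_\infty)$ with $s_\infty\in R'_\infty$. Each such $s_\infty$ is a limit of points $s_k\in R'_k$, because every $R_k'$ is dense. The last assertion follows from (2.3). $\square$

If $t$ is a constant path, the paths $s$ can be taken constant. So $\mathcal L(t)$ then contains every norm convergent sequence in $B_t^0$, with its limit. Applying (2.3) to the difference between a monomial and a constant lift, we deduce that, for fixed $t\in G$,
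$$
s\mapsto f_l(s)f_m(s^{-1}t)\quad\text{is norm continuous on }R_t.\tag{2}
$$

We can now define the topology, in the spirit of Becker and Kechris [4]. Fix a countable base of $G$. Given basic sets $U_1,\dots,U_N$, indices $l_i,m_i$ and a rational $q>0$, let $W$ be the set of $b\in B^0$ for which there exist $s_i\in U_i\cap R_{\pi(b)}$ with
$$
\Bigl\|\,b-\sum_{i=1}^N f_{l_i}(s_i)f_{m_i}\bigl(s_i^{-1}\pi(b)\bigr)\Bigr\|<q.\tag{3}
$$
Give $B^0$ the second-countable topology generated by these sets $W$ and by the sets $B^0\cap\pi^{-1}(U)$, with $U$ basic.

**3.3. Proposition.** *Let $b_k\in B^0_{t_k}$ for $k\in\mathbb N\cup\{\infty\}$. Then $b_k\to b_\infty$ if and only if $t$ is a path and $b\in\mathcal L(t)$.*

*Proof.* Suppose that $b\in\mathcal L(t)$ and that $b_\infty\in W$, with witnesses $s_i$. Choose $s_{i,k}\in R_{t_k}$ converging to $s_i$. The corresponding sums in (3) form an element $p$ of $\mathcal L(t)$, and $\|b_k-p_k\|\to\|b_\infty-p_\infty\|<q$ by (2.3). So $b_k\in W$ for large $k$. This proves that $b_k\to b_\infty$.

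Conversely, suppose that $b_k\to b_\infty$, so that $t$ is a path. Given $q$, use (3.2) to find indices and points $s_i\in R_{t_\infty}$ satisfying (3) for $b_\infty$. Then $b_\infty\in W$ for every choice of basic neighborhoods $U_i$ of the $s_i$, and hence $b_k\in W$ for large $k$. Letting the $U_i$ shrink, we obtain witnesses $s_{i,k}\in R_{t_k}$ for $b_k$ which converge to $s_i$. They define a sum of monomials $p$ with $|b-p|\le q$. Thus $b\in\mathcal L(t)$. $\square$

We are ready for the first main result.

**3.4. Theorem.** *Let $B$ be a Borel Fell bundle with separable unit fiber over a Polish group $G$. Then $B^0$ is a Borel sub-bundle, and it has a second-countable topology which induces its Borel structure and makes it a continuous Fell bundle. The set*
$$
N=\{t\in G:B^0_t\ne B_t\}
$$
*is meager. If $G$ is locally compact, $N$ is also Haar null.*

*Proof.* Since the topology is second countable, we may argue with sequences. By (3.3) and (1), the algebraic operations are continuous. By (2.3), so is the norm. If a sequence has two limits, they lie in the same fiber, and (2.3) applied to the difference of the two lifts shows that they coincide. So $B^0$ is Hausdorff. If $\|b_k\|\to0$ and $\pi(b_k)\to t$, then $b_k\to0_t$, because the resulting lift has seminorm zero.

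To see that $\pi$ is open, let $O\subseteq B^0$ be open and let $t$ be a path with $t_\infty\in\pi(O)$. Norm convergence in a fiber implies convergence in $B^0$, so $O\cap B^0_{t_\infty}$ is norm open. By (3.2) it contains $p_\infty$ for some sum $p$ of monomials over $t$. Then $p_k\in O$, and so $t_k\in\pi(O)$, for large $k$. Thus $B^0$ is a continuous Fell bundle.

The set $B^0=\{b:bb^*\in I\}$ is Borel. The conditions defining $W$ describe a Borel set of tuples $(b,s_1,\dots,s_N)$. By (2), its section at $b$ is relatively open in the comeager set $(R_{\pi(b)})^N$, so it is nonempty exactly when it is nonmeager. The Montgomery–Novikov theorem [12, 16.1] now shows that $W$ is Borel. Our subbase is therefore a countable separating family of Borel sets, and it generates the Borel structure.

By (2.1.i), $N$ is meager. Suppose that $G$ is locally compact, and let $\chi\colon A\to A/I$ be the quotient map. The set $N$ is covered by countably many analytic sets of the form
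$$
Z=\pi\{b:\|\chi(bb^*)-a\|<1/3\},
$$
where $a\in A/I$ is positive and of norm one. If $b$ and $c$ both satisfy this inequality, then $\|\chi(bb^*cc^*)-a^2\|<1$, so $bb^*cc^*\notin I$. By (2.1.iii), $b^*c\notin B^0$. Hence $Z^{-1}Z\subseteq N$. If $Z$ had positive measure, $Z^{-1}Z$ would be a neighborhood of $e$ by the Steinhaus–Weil theorem, which is impossible since $N$ is meager. So $N$ is null. $\square$

When $G$ is locally compact it follows that $B$ and $B^0$ have the same integrable sections, modulo null sets. Thus the $L^1$-algebra and the cross sectional $C^*$-algebra of any such $B$ are those of a continuous Fell bundle. For a measurable twisted action, $B=A\times G$ is saturated, and we recover the results of [10].

**3.5. Theorem.** *Let $B$ be as in (3.4), and let $B'$ be a second-countable continuous Fell bundle over $G$. Let $T\colon B^0\to B'$ be a Borel map which sends each $B^0_t$ linearly into $B'_t$ and preserves products and adjoints. Then $T$ is continuous. In particular, the topology in (3.4) is unique.*

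*Proof.* The map $T$ is contractive on the unit fiber, and hence on every fiber. Choose a comeager set $C'\subseteq C$ on which all the maps $T\circ f_n$ are continuous. Let $b_k\to b_\infty$ and $\varepsilon>0$, and take $p$ as in (3.2). The operations of $B'$ are continuous, so $T(p_k)\to T(p_\infty)$. Also $|T(b)-T(p)|<\varepsilon$. By [11, II.13.12], $T(b_k)\to T(b_\infty)$.

For uniqueness, let $B'$ be $B^0$ with a second topology of the stated kind, so that the identity $B^0\to B'$ is continuous. Suppose that $b_k\to b_\infty$ in $B'$. Since $\pi$ is open on $B^0$, there are $c_k\in B^0_{\pi(b_k)}$ converging to $b_\infty$ in $B^0$, and hence in $B'$. Then $\|b_k-c_k\|\to0$, so $b_k\to b_\infty$ in $B^0$. $\square$

**3.6. Corollary.** *Let $B$ be as in (3.4). For a primitive ideal $P$ of $A$, put $S_P=\{t:B_tB_t^*\not\subseteq P\}$. The following are equivalent.*

i) *$B$ is a continuous Fell bundle for a topology inducing its Borel structure.*

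ii) *No $S_P$ is meager.*

iii) *$B^0=B$.*

*If $G$ is locally compact, "meager" may be replaced by "Haar null". The conditions hold whenever $B$ is saturated.*

*Proof.* Under (i), the set $S_P=\pi\{b:bb^*\notin P\}$ is open and contains $e$, so it is neither meager nor null. If (iii) fails, then $I$ lies in some primitive ideal $P$, and $S_P\subseteq N$. Finally, (iii) implies (i) by (3.4). $\square$

**3.7. Corollary.** *Let $\theta_t\colon D_{t^{-1}}\to D_t$ be a partial action of a Polish group $G$ on a separable $C^*$-algebra $A$. Suppose that $(t,a)\mapsto\theta_t(a)$ is a Borel map with Borel domain, and that $\{t:D_t\not\subseteq P\}$ is nonmeager for every primitive ideal $P$. Then $\theta$ is jointly continuous, and $\{t:D_t\cap O\ne\emptyset\}$ is open for every open $O\subseteq A$.*

*Proof.* The semi-direct product bundle $B=\{a\delta_t:a\in D_t\}$ of [9] has the operations
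$$
(a\delta_s)(a'\delta_t)=\theta_s\bigl(\theta_{s^{-1}}(a)a'\bigr)\delta_{st},\qquad(a\delta_t)^*=\theta_{t^{-1}}(a^*)\delta_{t^{-1}}.
$$
It is Borel, and hence continuous by (3.6). Put $c(a\delta_t)=a$. This map is linear and isometric on fibers, and $c(bb')=c\bigl(b\cdot c(b')\delta_e\bigr)$.

Choose a comeager $C'\subseteq C$ on which the maps $s\mapsto c(f_m(s))$ and $s\mapsto c(f_l(s)\cdot a\delta_e)$ are continuous, for all $a$ in a countable dense subset of $A$. Then $c(f_l(s)f_m(s'))$ converges to its last term whenever $s$ and $s'$ are paths in $C'$. By (3.2), $c$ is continuous. The last argument in the proof of (3.5) now shows that the topology of $B$ is the one inherited from $A\times G$. The two assertions express the continuity of the involution and the openness of $\pi$. $\square$

**3.8. Remarks.** The passage to $B^0$ cannot be avoided. Over $\mathbb R$, take $B_t=\mathbb C$ for rational $t$ and $B_t=0$ otherwise. Then $B^0=0$.

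Separability cannot be dropped either. Let $\mathbb R$ act by translation on the algebra $c_0(\mathbb R)$ of the discrete set $\mathbb R$. Coding a function by the nonzero part of its graph makes the semi-direct product bundle Borel. It is saturated. But a minimal projection $p$ satisfies $pB_tp=0$ for all $t\ne0$, which is impossible in a continuous bundle.

Finally, the stabilization trick is not available for Polish groups. By [3], a separable Hilbert space has a quotient $E$ by a discrete subgroup which has no nontrivial continuous unitary representation. The group $E$ contains a circle $\mathbb T$, and a Borel section yields a scalar cocycle on $E/\mathbb T$. Untwisting it on the compact operators would produce a Borel, hence continuous, unitary representation of $E$ which is nontrivial on $\mathbb T$.

## 4. The Main Results for Groupoids

We begin with an example, in the spirit of those of Buss and Meyer [7]. Let $G$ be the pair groupoid of $[0,1]$, with Lebesgue measure. Let $V_x=\mathbb C^2$ for $x$ in a Cantor set of positive measure, and $V_x=\mathbb C$ elsewhere. The spaces $\operatorname{Hom}(V_y,V_x)$ form a saturated Borel Fell bundle. In a continuous bundle the units with noncommutative fiber form an open set. So no continuous bundle over $G$ agrees with this one over a conull set of units, and the topology of the base must be allowed to change.

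For the rest of the paper $G$ is as in (H), with a fixed compatible metric and a fixed countable base, and large means conull. We write $G|_K=r^{-1}(K)\cap d^{-1}(K)$. Let $\mu$ be a quasi-invariant probability measure on $X$, which means that $\nu=\int\lambda^x\,d\mu(x)$ is equivalent to its image $\nu^{-1}$ under inversion.

Let $B$ be a Borel Fell bundle over $G$ which is *separable*, in the sense that some sequence of Borel sections is dense in every fiber. After truncating these sections and taking linear combinations, we obtain a fundamental family of bounded Borel sections. The functions in $\Phi$ and $\Psi$ are then Borel.

The proof of (2.1.i) shows that $B^0_\alpha=B_\alpha$ whenever
$$
\lambda^{r(\alpha)}\{\beta:\|f_l(\beta)f_m(\beta)^*-f_l(\alpha)f_m(\alpha)^*\|<1/j\}>0\quad\text{for all }l,m,j.
$$
This condition defines a Borel subset of $G$ which is conull in every $G^x$.

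We now choose three increasing sequences of compact sets. In each step $Q$ denotes an arbitrary compact subset of $G$, and it is enough to consider countably many $Q$.

First, give $G^{(2)}$ the Radon measure $F\mapsto\iint F(\alpha^{-1},\beta)\,d\lambda^{r(\beta)}(\alpha)\,d\nu(\beta)$. By Lusin's theorem there are compact sets $D_M\subseteq G^{(2)}$, with conull union, on each of which the functions in $\Psi$ are continuous. Then
$$
e_{Q,M}(\beta)=\lambda^{r(\beta)}\{\alpha\in Q:(\alpha^{-1},\beta)\notin D_M\}
$$
decreases to zero for $\nu$-almost every $\beta$, as $M\to\infty$.

Second, by the theorems of Lusin and Egorov, there are compact sets $L_n\subseteq G$, with conull union, such that on each $L_n$ the functions in $\Phi$ are continuous, $B^0=B$, and $e_{Q,M}\to0$ uniformly. By quasi-invariance we may replace $L_n$ by $L_n\cap L_n^{-1}$, and so assume that $L_n$ is symmetric.

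Third, by Egorov's theorem again, there are compact sets $K_n\subseteq X$, with conull union, such that
$$
\lim_{M\to\infty}\ \sup_{x\in K_n}\lambda^x(Q\setminus L_M)=0.\tag{4}
$$

**4.1. Lemma.** *Let $x$ be a path in $X$. Let $\Omega_k^M\subseteq G^{x_k}$, for $k,M\in\mathbb N$, be Borel sets such that $\sup_k\lambda^{x_k}(Q\setminus\Omega_k^M)\to0$ as $M\to\infty$, for every compact $Q$. After passing to a subsequence in $k$, the following hold.*

i) *For each $M$ and each basic set $U$, the set $U\cap\Omega^M_k$ is either empty for all large $k$ or nonempty for all large $k$.*

ii) *Almost every point of $G^{x_\infty}$ is, for some $M$, the limit of a sequence $\alpha_k\in\Omega_k^M$.*

*Proof.* A diagonal argument gives (i). Let $O_M$ be the union of the basic sets which eventually miss $\Omega_k^M$. Every point outside $O_M$ is the limit of a sequence $\alpha_k\in\Omega_k^M$.

Let $V$ be open with compact closure $Q$, and let $\varphi\in C_c(O_M\cap V)$ satisfy $0\le\varphi\le1$. The support of $\varphi$ eventually misses $\Omega_k^M$, so
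$$
\lambda^{x_\infty}(\varphi)=\lim_k\lambda^{x_k}(\varphi)\le\sup_k\lambda^{x_k}(Q\setminus\Omega_k^M).
$$
Hence $\lambda^{x_\infty}(O_M\cap V)\to0$, and $\bigcap_MO_M$ is null. $\square$

Let $\mathcal P$ be the class of paths which lie in a single $L_n$. We claim that it is admissible. Given composable $\gamma^1,\dots,\gamma^m\in\mathcal P$ and $x=r(\gamma^1)$, let $\Omega_k^M$ be the set of $\alpha\in G^{x_k}$ such that
$$
(\alpha^{-1}\gamma_k^1\cdots\gamma_k^{j-1},\gamma_k^j)\in D_M\quad\text{for all }j.
$$
By left invariance, $\lambda^{x_k}(Q\setminus\Omega_k^M)\le\sum_je_{Q',M}(\gamma^j_k)$, for a compact set $Q'$ independent of $k$ and $M$. So (4.1.ii) applies. Since $D_M$ is closed and paths in $D_M$ are good, this gives (2.2.b).

Let $\Gamma$ be the linear span of the sections
$$
h(\gamma)=\int\varphi(\alpha)\,f_l(\alpha)f_m(\alpha^{-1}\gamma)\,d\lambda^{r(\gamma)}(\alpha),\qquad\varphi\in C_c(G),\tag{5}
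$$
where the integral is a Bochner integral in $B_\gamma$. By (2.1.i), $h(\gamma)\in B^0_\gamma$. A bounded functional on $B_\gamma$ which vanishes on every $h(\gamma)$ vanishes on $B_\alpha B_{\alpha^{-1}\gamma}$ for almost every $\alpha$, and hence on $B_\gamma^0$ by (2.1.ii). So the values of $\Gamma$ are dense in every fiber of $B^0$.

**4.2. Lemma.** *Every path $\gamma$ in $G|_{K_n}$ has a subsequence along which $h(\gamma)\in\mathcal L(\gamma)$ for all $h\in\Gamma$.*

*Proof.* Put $x=r(\gamma)$ and, for $k\le\infty$,
$$
\Omega_k^M=\{\alpha\in G^{x_k}:\alpha\in L_M,\ \gamma_k^{-1}\alpha\in L_M\}.
$$
By (4) and left invariance, $\sup_{k\le\infty}\lambda^{x_k}(Q\setminus\Omega_k^M)\to0$ for every compact $Q$. Pass to a subsequence as in (4.1.i).

It is enough to treat $h$ of the form (5) with $0\le\varphi\le1$. Put $P_k(\alpha)=f_l(\alpha)f_m(\alpha^{-1}\gamma_k)$, and let $c$ bound the norms of these elements. Given $\varepsilon>0$, fix $M$ such that $\lambda^{x_k}(\operatorname{supp}\varphi\setminus\Omega_k^M)<\varepsilon$ for all $k\le\infty$.

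There is a $\delta>0$ such that $\|P_k(\alpha)-P_k(\beta)\|<\varepsilon$ whenever $k\le\infty$ and $\alpha,\beta\in\Omega_k^M$ are at distance less than $\delta$. Otherwise, by compactness, we could find violating triples $(k_j,\alpha_j,\beta_j)$ converging to a triple $(k,\alpha,\alpha)$. The elements $P_{k_j}(\alpha_j)-P_{k_j}(\beta_j)$ would form a difference of two monomials with last term zero, contradicting (2.3).

Write $\varphi$ as a finite sum of nonnegative functions $\varphi_i\in C_c(U_i)$, where the $U_i$ are basic sets of diameter less than $\delta/2$. Let $J$ be the set of $i$ for which $U_i$ eventually meets $\Omega_k^M$. We have $\sum_{i\notin J}\lambda^{x_k}(\varphi_i)\le\varepsilon$ for large $k$, and by continuity for $k=\infty$.

For $i\in J$, take a cluster point $\alpha^i_\infty$ of a sequence chosen from the sets $U_i\cap\Omega_k^M$. It lies in $\Omega^M_\infty$, and by (4.1.i) it is the limit of a sequence $\alpha^i_k\in\Omega_k^M$. Put
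$$
p_k=\sum_{i\in J}\lambda^{x_k}(\varphi_i)\,P_k(\alpha_k^i).
$$
The coefficients converge, so $p\in\mathcal L(\gamma)$. Splitting each integral into its parts on and off $\Omega_k^M$, we obtain
$$
|h(\gamma)-p|\le\varepsilon\sup_k\lambda^{x_k}(\varphi)+3c\,\varepsilon.
$$
As $\varepsilon$ is arbitrary, the lemma follows. $\square$

The next result is a Lusin theorem in which only units are discarded. For scalar kernels, this kind of property is the virtual continuity studied in [18].

**4.3. Theorem.** *For every $n$, the restriction of $B^0$ to $G|_{K_n}$ is a continuous Fell bundle for a second-countable topology inducing its Borel structure. These topologies are compatible with restriction from $K_{n+1}$ to $K_n$.*

*Proof.* Let $h,h',h''\in\Gamma$. By (4.2), (1) and (2.3), the functions
$$
\|h(\gamma)\|,\qquad\|h(\gamma)^*-h'(\gamma^{-1})\|,\qquad\|h(\alpha)h'(\beta)-h''(\alpha\beta)\|
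$$
are continuous on $G|_{K_n}$ and on its set of composable pairs. Indeed, every path has a subsequence along which they converge to the right value.

By [11, II.13.18], continuity of the first function gives a unique Banach bundle topology for which the sections in $\Gamma$ are continuous. By [11, II.13.12], continuity of the other two makes the involution and the product continuous. The topologies are compatible because $\Gamma$ does not depend on $n$.

Since $C_c(G)$ is separable, a countable subset of $\Gamma$ is dense in every fiber. The tubes around these sections form a countable base. They are Borel, because $b\mapsto\|b-h(\pi(b))\|$ is Borel. To see the latter, replace $f_l(\alpha)f_m(\alpha^{-1}\gamma)$ in (5) by the first $f_j(\gamma)$ within distance $\varepsilon$ of it. This approximates $h$ by a norm convergent series $\sum_jc_j(\gamma)f_j(\gamma)$ with Borel scalar coefficients. As in (3.4), the topology therefore induces the given Borel structure. $\square$

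The groupoids $G|_{K_n}$ need not have Haar systems. To repair this we use sets of units which are uniformly dense in themselves. The argument imitates the usual extraction of a subgraph of large minimum degree.

**4.4. Lemma.** *Let $K\subseteq X$ be compact. For $i\ge1$, let $\varphi_i\in C_c(G)$ satisfy $0\le\varphi_i\le1$ and be equal to $1$ on a neighborhood of $K$ in $G$. If $E\subseteq K$ is Borel and $\mu(E)>0$, there are a Borel set $F\subseteq E$ with $\mu(F)>0$ and numbers $\delta_i>0$ such that*
$$
\int\varphi_i(\gamma)\,1_F(d(\gamma))\,d\lambda^x(\gamma)\ge\delta_i\qquad\text{for all }x\in F\text{ and all }i.\tag{6}
$$

*Proof.* Let $\rho_i$ be the measure with density $\varphi_i(\gamma)\varphi_i(\gamma^{-1})$ with respect to $\nu\wedge\nu^{-1}$. It is invariant under inversion, and $\rho_i\le\varphi_i\nu$. We claim that, for fixed $i$ and Borel sets $S\subseteq K$,
$$
\rho_i(G|_S)\to0\quad\text{implies}\quad\mu(S)\to0.\tag{7}
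$$

Choose a compact symmetric neighborhood $V$ of $K$ in $G$ with $\varphi_i=1$ on $V^2$. Put
$$
v_S(x)=1_S(x)\,\lambda^x\bigl(V^2\cap d^{-1}(S)\bigr).
$$
These functions are uniformly bounded. The finite measures $\nu$ and $\rho_i$ on $V^2$ are equivalent, so $\rho_i(G|_S)\to0$ implies $v_S\to0$ in $L^1(\mu)$. By the Cauchy–Schwarz inequality and left invariance,
$$
\nu\bigl(V\cap d^{-1}(S)\bigr)^2\le\int\lambda^y\bigl(V\cap d^{-1}(S)\bigr)^2\,d\mu(y)\le\int_Vv_S(d(\alpha))\,d\nu(\alpha).
$$
The right side tends to zero, since $d_*(\nu|_V)$ is finite and absolutely continuous with respect to $\mu$. By quasi-invariance, $\nu(V\cap r^{-1}(S))\to0$ as well. Since $\lambda^x(V)$ is bounded away from zero on $K$, this proves (7).

Choose $\delta_i>0$ such that $\rho_i(G|_S)\le2\delta_i$ implies $\mu(S)\le2^{-i-1}\mu(E)$. Put $E_0=E$ and
$$
E_{n+1}=\Bigl\{x\in E_n:\int\varphi_i\,(1_{E_n}\circ d)\,d\lambda^x\ge\delta_i\text{ for all }i\Bigr\}.
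$$
By dominated convergence, $F=\bigcap_nE_n$ satisfies (6).

For $x\in E\setminus F$, let $n(x)$ be the last $n$ with $x\in E_n$. Let $S_i$ be the set of such $x$ which fail the $i$-th inequality at that stage. The arrows $\gamma\in G|_{S_i}$ with $n(d(\gamma))\ge n(r(\gamma))$ satisfy $d(\gamma)\in E_{n(r(\gamma))}$, so they form a set of $\rho_i$-measure at most $\delta_i$. This set and its inverse cover $G|_{S_i}$. Hence $\mu(S_i)\le2^{-i-1}\mu(E)$, and $\mu(F)\ge\mu(E)/2$. $\square$

We can now prove the second main result.

**4.5. Theorem.** *Let $G$ be a second-countable, locally compact Hausdorff groupoid with a Haar system $\lambda$ and a quasi-invariant probability measure $\mu$. Let $B$ be a separable Borel Fell bundle over $G$. There are a second-countable, locally compact Hausdorff groupoid $H$ with a Haar system $\kappa$, a continuous homomorphism $\psi\colon H\to G$, a conull Borel set $X_0\subseteq X$, and a Borel groupoid isomorphism $\iota$ of $G|_{X_0}$ onto a reduction of $H$, such that*

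i) *$\psi\circ\iota$ is the identity,*

ii) *$\iota$ carries the restriction of $\lambda^x$ to $\kappa^{\iota(x)}$, for every $x\in X_0$,*

iii) *the pull-back $\psi^*B^0$ is a continuous Fell bundle over $H$, for a second-countable topology inducing its Borel structure.*

*Moreover $B^0_\gamma=B_\gamma$ for $\nu$-almost every $\gamma$, and for every $\gamma$ if $B$ is saturated.*

*Proof.* By (4.4) and exhaustion, there are countably many disjoint Borel sets $F_n$ with conull union $X_0$ and with the following properties. Each $F_n$ lies in a member $K'_n$ of the sequence $(K_j)$. Each $F_n$ satisfies (6) for some numbers $\delta_{n,i}>0$ and functions $\varphi_{n,i}$, where $\varphi_{n,i}$ is supported within distance $1/i$ of $K'_n$.

Let $Z$ be the set of pairs $(x,m)$, where $x\in X$ and $m=(m_n)$ is a family of Radon measures on $G$ with $0\le m_n\le\lambda^x$. Use the vague topology for each $m_n$. The projection $Z\to X$ is proper, so $Z$ is second countable, locally compact and Hausdorff.

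The groupoid $G$ acts on $Z$ by left translation of measures. The action is continuous: for $\varphi\in C_c(G)$ and compact $Q\subseteq G$, the function $(\gamma,\eta)\mapsto\varphi(\gamma\eta)$ extends from the composable pairs to an element of $C_c(Q\times G)$.

For $(x,m)\in Z$ and $\gamma\in G^x$, consider the condition
$$
d(\gamma)\in K_n'\quad\text{and}\quad\int\varphi_{n,i}(\gamma^{-1}\eta)\,dm_n(\eta)\ge\delta_{n,i}\ \text{ for all }i.\tag{8}
$$
It is closed in $(x,m,\gamma)$ and invariant under translation. It also implies that $\gamma\in\operatorname{supp}m_n$. Indeed, it provides points $\eta_i\in\operatorname{supp}m_n$ such that the distance from $\gamma^{-1}\eta_i$ to the compact set of units $K'_n$ tends to zero. All these arrows have range $d(\gamma)$, so they converge to $d(\gamma)$, and $\eta_i\to\gamma$.

Let $Z_0$ be the set of $(x,m)$ such that (8) holds for every $n$ and every $\gamma\in\operatorname{supp}m_n$. It is invariant. It is also closed, because each point in the support of a vague limit is a limit of points in the supports. On $Z_0$ the relation $\gamma\in\operatorname{supp}m_n$ is equivalent to (8), and so it is closed. In particular
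$$
Y_n=\{(x,m)\in Z_0:x\in\operatorname{supp}m_n\}
$$
is closed.

Let $H$ be the pull-back of the transformation groupoid of $Z_0$ to the disjoint union of the $Y_n$. Explicitly,
$$
H=\{(n,y,\gamma,n'):\ y=(x,m)\in Y_n,\ \gamma\in G^x,\ \gamma^{-1}y\in Y_{n'}\}.
$$
The displayed arrow has range $(n,y)$ and domain $(n',\gamma^{-1}y)$, and the product is induced by that of $G$. Being closed in $\mathbb N\times Z_0\times G\times\mathbb N$, the groupoid $H$ is second countable, locally compact and Hausdorff. The formula $\psi(n,y,\gamma,n')=\gamma$ defines a continuous homomorphism.

The condition $\gamma^{-1}y\in Y_{n'}$ says precisely that $\gamma\in\operatorname{supp}m_{n'}$. So the range fiber of $H$ over $(n,y)$ is the disjoint union of the sets $\operatorname{supp}m_{n'}$. Let $\kappa^{(n,y)}$ be the measure which equals $m_{n'}$ on the $n'$-th of these. It has full support, and the family $\kappa$ is left invariant by the definition of the action. A function in $C_c(H)$ extends to a compactly supported continuous function on $\mathbb N\times Z_0\times G\times\mathbb N$, so its integral against $\kappa^{(n,y)}$ is continuous in $y$. Thus $\kappa$ is a Haar system.

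For $x\in X$ put
$$
z(x)=\bigl(x,\ ((1_{F_n}\circ d)\,\lambda^x)_n\bigr).
$$
The map $z$ is Borel and equivariant. By (6) and left invariance, condition (8) holds for $z(x)$ whenever $d(\gamma)\in F_n$. These arrows carry the $n$-th measure, so their closure contains its support. Hence $z(x)\in Z_0$. Taking $\gamma=x$ shows that $z(x)\in Y_n$ for $x\in F_n$. We may therefore define
$$
\iota(\gamma)=\bigl(n,\ z(r(\gamma)),\ \gamma,\ n'\bigr)\qquad\text{for }r(\gamma)\in F_n,\ d(\gamma)\in F_{n'}.
$$
This is an injective Borel homomorphism with image $H|_{\iota(X_0)}$, and (i) and (ii) hold by construction.

Finally, the clopen subset of $H$ on which $n$ and $n'$ are fixed is mapped by $\psi$ into a single $G|_{K_j}$. Pulling back the compatible topologies of (4.3) gives (iii). The last sentence of the theorem follows from (2.1.i) and the definition of $B^0$. $\square$

By (ii), the measure $\iota_*\mu$ is quasi-invariant, and $\iota$ is an isomorphism of measured groupoids which identifies $B$ almost everywhere with a continuous Fell bundle. In particular, the two bundles have the same measurable sections modulo null sets, with the same convolution.

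The fibers of the new bundle are fibers of $B^0$, so saturated bundles remain saturated and line bundles remain line bundles. For example, every Borel 2-cocycle on $G$ with values in $\mathbb T$ is represented, on a measurably isomorphic locally compact groupoid with a Haar system, by a topological twist.
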